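\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\Aff{{\rm Aff}}
\def\Hess{{\rm Hess}\,}
\def\cdim{{\rm Dim}_\R\,}
\def\tdim{{\rm dim}_{\rm top}\,}
\def\rma{\R_{\rm max}}

\title{Riemann--Roch theorems of type II\\ on tropical surfaces and in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connes and Consani proved a Riemann--Roch formula with real valued dimensions on the periodic orbits of the scaling site. It was a first test of a theory in characteristic one which has to reach dimension two before Weil's method can be used. We prove a two dimensional formula for their continuous dimension. Every compact tropical surface with the local Hodge index property, in particular every smooth one, carries a sheaf of semirings for which $\cdim H^0(D)+\cdim H^0(-D)=\frac12\max(D\cdot D,0)$ for all Cartier divisors $D$. The surface need not be projective or come from an algebraic surface. In any dimension $n$, we show that the convex sections of $mD$ form a space of topological dimension $m^nD^n/n!+O(m^{n-1})$ when $D$ is ample.
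\end{abstract}

\tableofcontents

\section{Introduction}

This article establishes Riemann--Roch theorems in characteristic one beyond the case of curves. In \cite{CC}, Connes and Consani attach to a divisor $D$ on the periodic orbit $C_p=\R_+^*/p^\Z$ of the scaling site an $\rma$-module $H^0(D)$ of piecewise affine functions with slopes in $\Z[1/p]$. They filter it by the denominators of the slopes, define $\cdim H^0(D)$ as a limit of normalized topological dimensions, and obtain
$$
\cdim H^0(D)-\cdim H^0(-D)=\deg D.
$$
Their long term aim is to carry Weil's proof of the Riemann hypothesis for curves over to characteristic one. In the version of Mattuck--Tate and Grothendieck \cite{Gr}, that proof rests on an existence theorem on a \emph{surface}: if $D\cdot D>0$, a multiple of $D$ or of $-D$ is equivalent to an effective divisor. The lack of such a theorem in characteristic one is discussed in \cite{Co,CC2}.

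Our main result (Theorem \ref{RR2}) gives this theorem on compact tropical surfaces, as an exact formula. The surfaces are subject to a local condition, the \emph{local Hodge index property} of Definition \ref{defH}. It holds for products of metric graphs and for all smooth tropical surfaces, including those modelled on non-realizable matroids. The structure sheaf $\cO^+$ consists of the functions whose divisor is effective and has non-negative self-intersection at every point. The second requirement is automatic outside a finite set. We write $H^0_+(D)$ for the global sections of $\cO^+(D)$.

\begin{thm*}
Let $X$ be a compact tropical surface with the local Hodge index property. For every Cartier divisor $D$ the continuous dimension $\cdim H^0_+(D)$ exists, and
$$
\cdim H^0_+(D)+\cdim H^0_+(-D)=\tfrac12\max(D\cdot D,\,0).
$$
\end{thm*}

Our second result (Theorem \ref{RRn}) holds in every dimension and needs no local hypothesis. Here $H^0$ refers to the sheaf $\cO$ of convex functions, as in \cite{CC}.

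\begin{thm*}
Let $D$ be an ample divisor on a compact tropical variety of dimension $n$. Then
$$
\tdim H^0(mD)=\frac{D^n}{n!}\,m^n+O(m^{n-1}),\qquad \cdim H^0(D)=\frac{D^n}{n!}.
$$
\end{thm*}

For tropical curves the Riemann--Roch theorem is due to \cite{BN,GK,MZ}, and a cohomological treatment is given in \cite{KR}. Asymptotic counts of tropically independent functions in dimension one appear in \cite{BKV,Gri}. For surfaces, Cartwright proved a Hodge index theorem under the local hypothesis that we use \cite{Ca1}. He also conjectured a Riemann--Roch inequality for a rank defined by interpolation of points \cite{Ca2}, which Sumi proved for tropical abelian surfaces \cite{Su}. That rank differs from the topological dimension, and we do not address the conjecture. Monge--Amp\`ere equations for convex functions on balanced polyhedral spaces are studied in \cite{BMP,APW}. The first of these papers contains a compactness theorem related to Lemma \ref{harnack}, and shows that the equations need not have solutions. For our formula on surfaces the convex functions are likewise too few (Remark \ref{example}), which is the reason for introducing $\cO^+$.

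The proof on surfaces has three steps. Linear programming on triangulations shows that $D$ or $-D$ has a subharmonic section. This is a discrete form of arguments of Buchdahl and Lamari \cite{Bu,Lam}, close to those of \cite{Ca1}. Next, Alexandrov's method for the Minkowski problem distributes the self-intersection of such a section among finitely many points in any prescribed positive proportions. Finally we concentrate almost all of it at one point, in the spirit of Demailly's mass concentration \cite{De} and of the proof in \cite{CC}, and glue local sections by maxima as in Richberg's regularization. In dimension $n\geq3$ the difficult part is the upper bound, because Pick's formula has no analogue. We replace it by an identity which expresses intersection numbers as polynomially weighted integrals over the slopes along all the cones of a fan.

These results stop short of the setting needed for the zeta function. Our varieties are compact finite polyhedral complexes, without points at infinity, and their changes of charts preserve a lattice. The square of the scaling site is not of this kind, and nothing is claimed here about the Riemann hypothesis.

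\subsection*{Notations}
We use the max-plus convention and fix a prime $p$. The covering dimension is denoted by $\tdim$. The one-sided derivative of a function $u$ at $x$ is the homogeneous function $u'_x(y)=\lim_{t\downarrow0}(u(x+ty)-u(x))/t$. Inequalities between vectors are meant entry by entry.

\section{Tropical varieties and continuous dimension}

In this section we fix the framework and prove two lemmas used in both theorems.

\subsection{The structure sheaf and Cartier divisors}

\begin{defn}
A \emph{compact tropical variety} of dimension $n\geq 1$ is a compact connected Hausdorff space $X$ with a sheaf $\Aff$ of real functions, such that:\newline
$(i)$~Each $x\in X$ has a chart onto a neighborhood of $0$ in a rational fan $\Sigma_x\subset\R^N$ of pure dimension $n$, balanced with all weights equal to $1$. The chart sends $x$ to $0$ and identifies $\Aff$ with the restrictions of the affine functions with integral slopes.\newline
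$(ii)$~$X$ is given a finite face-to-face decomposition into \emph{cells}, each of which is a polytope with rational slopes in some chart.
\end{defn}

The vertices of the cells may have irrational coordinates. We take each $\Sigma_x$ unimodular and refining the cells near $x$, with primitive ray generators $e_i$. A point of $\Sigma_x$ is uniquely $y=\sum y_ie_i$, with $y_i\geq0$ supported on the rays of one cone. We put $|y|=\sum y_i$ and $B(x,r)=\{|y|\leq r\}$. The radius $r$ is always so small that each cone meets $B(x,r)$ inside one cell.

Let $\cK$ be the sheaf of continuous piecewise affine functions with integral slopes on the $n$-cells. A piecewise affine function is \emph{convex} if it is locally the restriction of a convex piecewise affine function on $\R^N$ with rational slopes. The convex sections of $\cK$, together with $-\infty$, form a sheaf of semirings $\cO$ for the operations $(\max,+)$.

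A Cartier divisor $D$ is given by a finite open cover $(U_i)$ and local equations $d_i\in\cK(U_i)$ with $d_i-d_j\in\Aff$. We write $d$ for any of the $d_i$ when the choice is immaterial, and set
$$
H^0(D)=\{f\in\cK(X)\mid f+d_i\in\cO(U_i)\ \ \forall i\}\cup\{-\infty\}.
$$
For a local section $u$ of $\cK$, let $(u^n)_x$ be the weight at $x$ of the zero-cycle $u^n\cdot X$ of \cite{AR}. It is non-negative if $u$ is convex. The number $D^n=\sum_x(d^n)_x$ is unchanged when $d$ is replaced by $f+d$ with $f\in\cK(X)$.

\subsection{The continuous dimension}

We give spaces of sections the uniform distance, omitting $-\infty$, and assign dimension $0$ to the zero module. As in \cite{CC}, one can allow slopes in $\Z[1/p]$ and filter the resulting module by the condition that the slopes lie in $p^{-k}\Z$. The Frobenius $f\mapsto p^kf$ identifies the $k$-th step with $H^0(p^kD)$. The \emph{continuous dimension} is therefore
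\begin{equation}\label{cdim}
\cdim H^0(D)=\lim_{k\to\infty}p^{-nk}\,\tdim H^0(p^kD).
\end{equation}

Cut the $n$-cells along rational hyperplanes into finitely many polytopes, called \emph{tiles}, each contained in some $U_i$. Let $f\in\cK(X)$ be such that $f+md$ is convex on each tile. A \emph{piece} of $f$ is a tile together with an affine function which agrees with $f+md$ on a non-empty open subset of it. The piece is \emph{inner} if the set where the two functions agree avoids the boundary of the tile.

\begin{lem}\label{pieces}
$(i)$~If every element of a set $E$ of such functions has at most $N$ pieces, then $\tdim E\leq N$.\newline
$(ii)$~Let $L\geq1$. Suppose that whenever a piece touches $f+md$ on an $(n-1)$-face of its tile, its slope along that face is bounded by $L$. Then $f$ has $O(L^{n-1})$ pieces which are not inner.
\end{lem}
\proof $(i)$~There are countably many choices for the slopes of the pieces. For each choice, $f$ is a $1$-Lipschitz function of their constant terms. Hence $E$ has Hausdorff dimension at most $N$, and this bounds the covering dimension \cite[Ch.~VII]{HW}.\newline
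$(ii)$~Two pieces which touch on the same face, with the same slope along it, agree on that face. Their difference then has constant sign on the tile, so they are equal. The slopes along the face lie in a lattice of rank $n-1$.\endproof

\subsection{A Harnack inequality}

\begin{lem}\label{harnack}
Let $E$ be a set of real functions $\varphi$ on $X$ such that $u=\varphi+d$ is convex along segments in cells. Suppose that for each $x$ there is a constant $C_x\geq1$, independent of $\varphi$, with
\begin{equation}\label{star}
|u'_x(y)|\leq C_x\,|y|\,\max\big(0,\max_i u'_x(e_i)\big).
\end{equation}
Then $E$ is equicontinuous, and $\max\varphi-\min\varphi$ is bounded on $E$.
\end{lem}
\proof Let $M=\max_{B(x,r)}u-u(x)$; by convexity the maximum is attained at $x$ or at some $re_i$. Convexity also gives $u'_x(y)\leq u(y)-u(x)\leq M|y|/r$. Thus
\begin{equation}\label{har}
|u(y)-u(x)|\leq C_xM|y|/r\qquad\forall y\in B(x,r).
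\end{equation}
In particular $\varphi$ is continuous. For $g=1+\max\varphi-\varphi$ we get $|g(y)-g(x)|\leq C'_x|y|\,g(x)$. So $g(y)/g(x)\in[\frac12,2]$ on a neighborhood of $x$ independent of $\varphi$. As $X$ is compact and connected and $\min g=1$, the function $g$ is bounded independently of $\varphi$. Both assertions follow.\endproof

\section{The sheaf $\cO^+$ of a tropical surface}

In this section and the next, $n=2$ and $X_0$ is the set of vertices of the cells. We define $\cO^+$ and develop the potential theory needed to construct its sections. Piecewise affine functions may have arbitrary real slopes unless they are said to be in $\cK$.

Near a point outside $X_0$, the surface consists of $k\geq2$ half-planes glued along a line, with $k=2$ inside a $2$-cell. By balancing, the half-planes have lattice bases $(e,n_j)$ with $\sum n_j=0$. We write $(s,t)_j=se+tn_j$ for $t\geq 0$. A \emph{box} is a compact subset $\{(s,t)_j\mid s\in I,\ 0\leq t\leq a\}$ of $X\setminus X_0$, where $I$ is an interval. A \emph{harmonic} function on a box is one of the form $\xi s+\eta_jt+c$ with $\sum\eta_j=0$.

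\subsection{The local intersection form}

Consider a simplicial fan with the same support as $\Sigma_x$, refining the cells near $x$, with real ray generators $e_i$. For $i\neq j$, put $a_{ij}=1/|\det(e_i,e_j)|$ if $e_i,e_j$ span a cone, the determinant being taken in the lattice of that cone, and $a_{ij}=0$ otherwise. Balancing defines $a_{ii}$ by $\sum_ja_{ij}e_j=0$. We identify a function $h$ which is linear on the cones with the vector $(h(e_i))$, and set
$$
A=(a_{ij}),\qquad Q(g,h)=\sum a_{ij}\,g(e_i)\,h(e_j).
$$
The entry $(Ah)_i$ is a positive multiple of the multiplicity of the divisor of $h$ along $e_i$. We call $h$ \emph{effective} if $Ah\geq0$.

If the fan is subdivided, $Ah$ keeps its entries on the old rays and vanishes on the new ones. Hence $Q$ is defined on all homogeneous piecewise linear functions. The orthogonal complement added by a subdivision consists of the functions vanishing on the old rays. On these, each old cone contributes to $Q(h,h)$ a negative multiple of the integral of $h'^2$ along a transversal segment. So the number of positive eigenvalues of $A$ does not depend on the fan.

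For piecewise affine $u,w$ we write $Q_x(u,w)=Q(u'_x,w'_x)$. One has $Q_x(u,u)=(u^2)_x$ for $u$ in $\cK$. Inside a $2$-cell, and for $u$ convex, this is twice the area of the subdifferential of $u$ at $x$.

\begin{defn}\label{defH}
$X$ has the \emph{local Hodge index property} if, at each $x\in X_0$, the link of $x$ is connected and $A$ has exactly one positive eigenvalue.
\end{defn}

We assume this until the end of Section \ref{sectRR}. The property holds for Bergman fans of matroids \cite{AHK}. It holds automatically outside $X_0$, where we take the rays of $\Sigma_x$ to be $\pm e,n_1,\dots,n_k$, so that $A$ is the adjacency matrix of the complete bipartite graph $K_{2,k}$. By the Perron--Frobenius theorem, each matrix $A$ has a \emph{Perron vector}, that is, an eigenvector with positive entries and positive eigenvalue. Let $\omega$ be one for the fixed fan $\Sigma_x$, and put
$$
\cF=\{h\mid Q(h,h)\geq0,\ Q(h,\omega)\geq0\}.
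$$
Since $Q$ has one positive direction, $\cF$ is a convex cone and $Q\geq0$ on $\cF\times\cF$. Every effective $h$ satisfies $Q(h,\omega)\geq0$.

\begin{lem}\label{local}
$(i)$~The maximum of two effective functions is effective.\newline
$(ii)$~If $g\leq h$ are effective, then $Q(g,g)\leq Q(h,h)$.\newline
$(iii)$~If $x\notin X_0$, every effective $h$ dominates a harmonic linear function, so $Q(h,h)\geq0$.\newline
$(iv)$~If $h\in\cF$ is linear on the cones of a fan, there is an effective $g\leq h$, linear on the same cones, with $Q(g,g)\geq Q(h,h)$.
\end{lem}
\proof $(i)$~The off-diagonal entries of $A$ are non-negative, so the set of vectors with $Ah\geq0$ is stable under entrywise maximum. Apply this on a fan on which the maximum is also linear.\newline
$(ii)$~The difference is $(h-g)^tA(h+g)\geq0$.\newline
$(iii)$~The function $h$ is convex on each half-plane. It thus dominates its linear part $\xi s+\eta_jt$ next to the ray $e$. Effectivity gives $\sum\eta_j\geq0$, and we lower one $\eta_j$. Then use $(ii)$.\newline
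$(iv)$~This is a Zariski decomposition, which we obtain as in \cite{Ba}. If no effective vector $g\leq h$ existed, Farkas' lemma would give $z\geq0$ with $Az\geq0$ and $Q(z,h)<0$. This is impossible since such a $z$ lies in $\cF$. By the proof of $(i)$ there is a largest effective vector $g\leq h$. Let $S$ be the support of $h-g$. For $i\in S$ we have $(Ag)_i=0$, since otherwise $g(e_i)$ could be increased. So $Q(g,h-g)=0$. If the submatrix $A_{S\times S}$ had a positive eigenvalue, it would have a non-negative eigenvector $z$ for its largest eigenvalue. Extended by zero, $z$ would be effective, and a small multiple could be added to $g$. Hence $Q(h-g,h-g)\leq0$.\endproof

\begin{defn}
$\cO^+(U)$ consists of $-\infty$ and of the $u\in\cK(U)$ such that $u'_x$ is effective and $Q_x(u,u)\geq0$ for all $x\in U$. The module $H^0_+(D)$ and its continuous dimension are defined as before, with $\cO^+$ in place of $\cO$.
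\end{defn}

By Lemma \ref{local} and the convexity of $\cF$, this is a sheaf of semirings containing $\cO$. Outside $X_0$ it is the sheaf of functions with effective divisor. Any two of its sections satisfy $Q_x(u,w)\geq0$.

\subsection{Subharmonic functions}

\begin{defn}
A real function $u$ on an open set $U\subset X$ is \emph{subharmonic} if:\newline
{\rm(S1)}~it is convex along every segment contained in $U$ and in a cell;\newline
{\rm(S2)}~in every box in $U$ one has $\sum_ju((s_j,t)_j)\geq k\,u(\bar s,0)$, where $\bar s$ is the mean of $s_1,\dots,s_k$;\newline
{\rm(S3)}~for $v\in X_0$ and $B(v,r)\subset U$ one has $\sum_i\omega(e_i)\,(u(re_i)-u(v))\geq0$.\newline
We denote by $\cS(D)$ the set of functions $\varphi$ on $X$ such that all the $\varphi+d_i$ are subharmonic.
\end{defn}

Given (S1), the other two conditions are equivalent to the corresponding inequalities for derivatives. So subharmonicity is local. It is preserved by positive combinations, maxima and pointwise limits.

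A piecewise affine function with effective derivatives is subharmonic. Indeed (S1) is clear, (S2) follows from Lemma \ref{local} $(iii)$, and (S3) follows from $Q(u'_v,\omega)\geq0$. For a homogeneous function $h$ and a subdivision $\Delta$ of $\Sigma_x$, let $h^\Delta$ be the function which is linear on the cones of $\Delta$ and equal to $h$ on its rays.

\begin{lem}\label{deriv}
Let $u$ be subharmonic near $x$. Then $h=u'_x$ is finite, and it is Lipschitz on each cone with constant $C_x\max_ih(e_i)$. All the $h^\Delta$ are effective.
\end{lem}
\proof The function $h$ is a decreasing limit of rescalings of $u$, so it satisfies (S1)--(S3), with values in $[-\infty,\infty)$. Some combination of the $h(e_i)$ with fixed positive coefficients is non-negative. This is (S3) if $x\in X_0$, and otherwise follows from $h(e)+h(-e)\geq0$ and $\sum h(n_j)\geq0$. Hence $|h(e_i)|\leq C\max_jh(e_j)$.

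Fix a ray $e_i$, and let $j$ run over its $k$ neighbors, so that $\sum e_j=-a_{ii}e_i$. Apply (S2) to the points $e_i+te_j$, for which $\bar s=1-ta_{ii}/k$. For small $t>0$ we get
\begin{equation}\label{kirch}
\sum_j\frac{h(e_i+te_j)-h(e_i)}{t}+a_{ii}h(e_i)\geq0.
\end{equation}
Each quotient increases with $t$ and is at most $h(e_j)$. Therefore it lies between $h(e_j)-(Ah)_i$ and $h(e_j)$. With convexity, this bounds both partial derivatives of $h$ on each cone and gives continuity along its rays. The multiplicity of $h^\Delta$ along $e_i$ is the left side of \eqref{kirch}, with possibly different values of $t\in(0,\infty]$ in the different terms. It is thus non-negative. Along the new rays use (S1).\endproof

Lemma \ref{harnack} now shows that subharmonic functions are continuous and that $\cS(D)$ is compact modulo constants. The cone $\cS(0)$ has bounded oscillation, so it consists of constants. We shall often \emph{glue}: if $\varphi\in\cS(D)$, and $G$ is subharmonic near a compact set $B$ with $G<\varphi+d$ on $\partial B$, then replacing $\varphi$ by $\max(\varphi,G-d)$ on $B$ gives an element of $\cS(D)$.

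\begin{lem}\label{box}
Let $u$ be continuous on a box $B$ and subharmonic in its interior. At every interior point, $u$ is the supremum of the harmonic functions which are $\leq u$ on $B$.
\end{lem}
\proof Take first a point inside the first rectangle of $B$, and a supporting plane $\xi s+\eta_1t+c$ of $u$ on that rectangle at that point. The functions $g_j(t)=\min_{s\in I}(u((s,t)_j)-\xi s)$ are convex and have a common value $g(0)$ at $0$. Condition (S2) gives $\sum g_j(t)\geq kg(0)$, whence $\sum g_j'(0)\geq0$. The line $\eta_1t+c$ supports $g_1$ at some $t>0$, so $\eta_1\geq g_1'(0)$ and $c\leq g(0)$. We can thus choose $\eta_j\leq g_j'(0)$ for $j\geq2$ with $\sum\eta_j=0$. This is the required harmonic function. A point of the axis is reached by letting $t\to0$, since the slopes $\eta_1$ stay bounded.\endproof

\subsection{The mass of a subharmonic function}

For $u$ subharmonic near $x$, and $h=u'_x$, define the \emph{mass at $x$} by $q_x(u)=\inf_\Delta Q(h^\Delta,h^\Delta)$. By Lemma \ref{local} $(ii)$ the terms decrease under subdivision. For piecewise affine $u$ one has $q_x(u)=Q_x(u,u)$.

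\begin{lem}\label{raise}
Suppose that $q_x(u)>0$. Then there is a function $g$, linear on the cones of a unimodular subdivision of $\Sigma_x$, such that $Ag>0$, $Q(g,g)>0$, and $u(x)+g<u$ on $B(x,r)\setminus\{x\}$.
\end{lem}
\proof The number $Q(h^\Delta,\omega)$ is independent of $\Delta$. So for small $\epsilon>0$, all the $h^\Delta-2\epsilon\omega$ lie in $\cF$. Choose $\Delta$ unimodular and so fine that $h^\Delta\leq h+\epsilon\omega$. Lemma \ref{local} $(iv)$ gives an effective $g\in\cF$ with $g\leq h-\epsilon\omega$. Add to $g$ a small multiple of a Perron vector of $\Delta$, and note that $u\geq u(x)+h$ by (S1).\endproof

Thus a function with positive mass at $x$ can be raised at $x$, without changing it outside a given neighborhood, by gluing $u(x)+g+\delta$ for small $\delta>0$.

To follow the mass through limits we use test functions. Take a triangulation refining the cells and functions $\chi,u,w$ affine on its triangles, one of them with compact support. For an edge $E$ with endpoint $y$, let $b_E(w)$ be the entry of $Aw'_y$ along $E$, the ray being generated by the edge vector. It is the same at both endpoints. With $\delta_E$ denoting the increment along $E$, summation by parts gives
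\begin{equation}\label{green}
\sum_y\chi(y)\,Q_y(u,w)=-\sum_Eb_E(w)\,\delta_E\chi\;\delta_Eu.
\end{equation}
The left side is symmetric in $u,w$ and the right side in $\chi,u$. So the expression is symmetric in all three. For $u$ subharmonic, and $\chi$ piecewise affine with compact support, we set
$$
\mu(u,\chi)=-\sum_Eb_E(\chi)\int_0^1\Big(\frac{d}{dt}u(E(t))\Big)^2dt,
$$
where $E(t)$ is an affine parametrization of $E$. This is independent of the triangulation and linear in $\chi$.

\begin{lem}\label{mass}
$(i)$~If $u$ is piecewise affine, then $\mu(u,\chi)=\sum_y\chi(y)Q_y(u,u)$.\newline
$(ii)$~The number $\mu(u,\chi)$ is continuous under locally uniform convergence of $u$.\newline
$(iii)$~For $\varphi\in\cS(D)$, the functionals $\mu(\varphi+d_i,\cdot)$ are restrictions of one linear functional on the piecewise affine functions on $X$. Its value at $1$ is $D\cdot D$.\newline
$(iv)$~Let $\chi$ be supported in the interior of $B(x,r)$ and equal to $1$ near $x$. If $\mu(u,\cdot)$ vanishes on the test functions supported in $B(x,r)\setminus\{x\}$, then $\mu(u,\chi)=q_x(u)$.
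\end{lem}
\proof $(i)$~This is the symmetry of \eqref{green}.\newline
$(ii)$~Along each edge the functions are convex, so their derivatives converge almost everywhere. These derivatives are bounded by \eqref{har}, applied at the two endpoints.\newline
$(iii)$~Take a triangulation on which $\chi$ and $d$ are affine, and let $\bar\varphi$ be the affine interpolation of $\varphi$. The functional is
$$
\chi\mapsto\sum_y\chi(y)Q_y(\bar\varphi+d,\bar\varphi+d)-\sum_Eb_E(\chi)\int_0^1\Big(\frac{d}{dt}(\varphi-\bar\varphi)(E(t))\Big)^2dt.
$$
For $\chi=1$ the second sum vanishes, and the first equals $D\cdot D$ by \eqref{green}.\newline
$(iv)$~Put $u_\rho(y)=(u(\rho y)-u(x))/\rho$ for $0<\rho<1$. The hypothesis and a change of scale give $\mu(u,\chi)=\mu(u,\chi(\cdot/\rho))=\mu(u_\rho,\chi)$. By Dini's theorem and $(ii)$, this equals $\mu(h,\chi)$ with $h=u'_x$. By $(i)$ and $(ii)$, the latter is the limit of $Q(h^\Delta,h^\Delta)$ as the mesh of $\Delta$ tends to $0$.\endproof

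\section{The Riemann--Roch theorem on surfaces}\label{sectRR}

\begin{thm}\label{RR2}
Let $X$ be a compact tropical surface with the local Hodge index property, and $D$ a Cartier divisor.\newline
$(i)$~One has $\tdim H^0_+(mD)\leq\frac12\max(D\cdot D,0)\,m^2+O(m)$.\newline
$(ii)$~If $D\cdot D>0$, then for one choice of sign $\tdim H^0_+(\pm mD)\sim\frac12(D\cdot D)\,m^2$, while $H^0_+(\mp mD)=\{-\infty\}$ for all $m\geq1$.\newline
$(iii)$~The continuous dimension of $H^0_+(D)$ exists and
$$
\cdim H^0_+(D)+\cdim H^0_+(-D)=\tfrac12\max(D\cdot D,0).
$$
\end{thm}

The proof is given in \S\ref{sectproof}, after two propositions.

\subsection{The sign of a divisor}

\begin{prop}\label{sign}
If $D\cdot D>0$, then $\cS(D)$ or $\cS(-D)$ is non-empty.
\end{prop}
\proof \emph{Step 1.} Let $\cT$ be a triangulation refining the cells, with $d$ affine on the triangles. Its star at a vertex $y$ defines a fan, and we let $C_y=\{z\mid z\geq0,\ Az\geq0\}$. We claim that for some sign there is a function $\varphi$, affine on the triangles, with
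\begin{equation}\label{lp}
Q_y(z,\varphi\pm d)\geq0\qquad\forall y,\ \forall z\in C_y.
\end{equation}
Call a family $(z_y)$ with $z_y\in C_y$ \emph{closed} if $\sum_yQ_y(z_y,\varphi)=0$ for all $\varphi$, and call $\sum_yQ_y(z_y,d)$ its degree. The cones $C_y$ are polyhedral. If the claim fails, Farkas' lemma gives closed families of negative and of positive degree.

For any family with $Az_y>0$ for all $y$, the operator
$$
(L_z\varphi)(y)=Q_y(z_y,\varphi)=\sum_{y'\sim y}(Az_y)_{y'}\,\big(\varphi(y')-\varphi(y)\big)
$$
generates an irreducible Markov chain. Take Perron vectors for the $z_y$ and multiply them by the stationary probabilities. The result is a closed family. Adding a non-negative multiple of one of the two families above, we obtain a closed family of degree $0$ with $z_y>0$ and $Az_y>0$.

For this family, the kernel of $L_z$ consists of the constants, so its image is the space of all vectors with sum zero. Hence there is $\varphi$ with $Q_y(z_y,\varphi+d)=0$ for all $y$. Since $Q(z_y,z_y)>0$, the local Hodge index property gives $Q_y(\varphi+d,\varphi+d)\leq0$. Summing over $y$ gives $D\cdot D\leq0$, a contradiction.

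\emph{Step 2.} Consider finitely many of the inequalities (S1)--(S3). They involve finitely many points, joined by segments in cells. Choose $\cT$ with these points as vertices and these segments in its $1$-skeleton. Then \eqref{lp} implies the given inequalities for $\varphi\pm d$, by the following choices of $z$.

Convexity along a segment has to be checked at the vertices $y$ interior to it. If $y$ is inside a $2$-cell, take $z=\max(0,\ell)$ with $\ell$ a linear form vanishing on the segment. Otherwise the segment lies in a $1$-cell, and we take $z=t$ on one half-plane and $z=0$ on the others. It remains to check (S2) and (S3) for the derivatives at the center. For (S2), put $\sigma_j=(s_j-\bar s)/t$ and move the origin to the center. The function $z=\max(0,s-\sigma_jt)$ lies in $C_y$ because $\sum\sigma_j=0$, and $Q(z,h)=\sum_jh((\sigma_j,1)_j)$. For (S3) take $z=\omega$.

\emph{Step 3.} A union of two finite sets of inequalities is finite, so one sign works for all finite sets. We may assume it is $+$. Fix a triangulation refining the cells, with each triangle in some $U_i$, and let $F$ be the set of its vertices and of the barycenters of its triangles. For each finite set $\alpha$ of inequalities choose a solution $\varphi_\alpha$ vanishing at a fixed point of $F$, and put $M_\alpha=1+\max_F|\varphi_\alpha|$.

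For $x$ in a triangle with barycenter $b$, the point $(3b-x)/2$ lies in the same triangle. So finitely many inequalities (S1) bound $|\varphi_\alpha(x)|$ by a fixed multiple of $M_\alpha$. Along an ultrafilter refining the order on the $\alpha$, the functions $\varphi_\alpha/M_\alpha$ therefore converge pointwise to some $\varphi$, and $1/M_\alpha$ converges to some $\lambda\geq0$. The functions $\varphi+\lambda d$ are subharmonic. If $\lambda=0$, then $\varphi$ is a non-constant element of $\cS(0)$, which is impossible. Thus $\varphi/\lambda\in\cS(D)$.\endproof

\subsection{Prescribing the masses}

For $\varphi\in\cS(D)$ we abbreviate $q_x(\varphi+d)$ to $q_x(\varphi)$.

\begin{prop}\label{prescribe}
Suppose that $\cS(D)\neq\emptyset$. Let $Z\supset X_0$ be a finite set, and let $a_z>0$ satisfy $\sum_{z\in Z}a_z=D\cdot D$. Then there is $P\in\cS(D)$ with $q_z(P)=a_z$ for all $z\in Z$.
\end{prop}
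\proof For $c\in\R^Z$, let $P_c$ be the largest element of $\cS(D)$ which is $\leq c$ on $Z$. It exists by compactness and stability under maxima, and it is a $1$-Lipschitz function of $c$. Put $u=P_c+d$.

We first show that $\mu(u,\cdot)$ vanishes in the interior of any box $B$ disjoint from $Z$. Embed $B$ in $\R\times\R^{k-1}$ so that the harmonic functions are the affine ones. The interior points of $B$ are then interior to the convex hull of its corners. Let $F_\nu\subset\partial B$ be an increasing sequence of finite sets, containing the corners, with dense union. Let $g_\nu$ be the supremum of the affine functions which are $\leq u$ on $F_\nu$. It is piecewise affine and subharmonic, and $g_\nu\geq u$ in the interior by Lemma \ref{box}.

At an interior point $x$, the affine functions realizing $g_\nu(x)$ form a bounded sequence. Any limit $\ell$ satisfies $\ell\leq u$ on $\partial B$. Gluing $\ell-\epsilon$ and using the maximality of $P_c$ gives $\ell\leq u$ on $B$. Hence $g_\nu$ decreases to $u$, locally uniformly in the interior.

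Next, $Q_x(g_\nu,g_\nu)\geq0$ by Lemma \ref{local} $(iii)$. If it were positive, Lemma \ref{raise} would let us raise $g_\nu$ at $x$ without changing it on $\partial B$. Lemma \ref{box} would then give an affine $\ell$ with $\ell\leq g_\nu\leq u$ on $F_\nu$ and $\ell(x)>g_\nu(x)$, which is absurd. So $\mu(g_\nu,\cdot)=0$, and Lemma \ref{mass} $(ii)$ proves the assertion.

A test function supported in $X\setminus Z$ is a sum of test functions supported in interiors of such boxes. By Lemma \ref{mass}, the numbers $q_z(P_c)$ depend continuously on $c$ and have sum $D\cdot D$. By Lemma \ref{raise}, $q_z(P_c)>0$ implies $P_c(z)=c_z$.

Let $M$ exceed the oscillation of all elements of $\cS(D)$. Consider the map of $[0,M]^Z$ to itself which replaces $c_z$ by the point of $[0,M]$ nearest to $c_z+q_z(P_c)-a_z$. By Brouwer's theorem it has a fixed point $c$. There, $q_z\geq a_z$ if $c_z>0$, and $q_z\leq a_z$ if $c_z<M$. If some $c_z=M$, then $q_z>0$, so $P_c(z)=M$ and $P_c>0$ everywhere. In that case all entries of $c$ are positive and $q\geq a$. Otherwise $q\leq a$. Since the two vectors have the same sum, they are equal.\endproof

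\subsection{Proof of Theorem \ref{RR2}}\label{sectproof}

\proof $(i)$~Let $f\in H^0_+(mD)$ be finite, so that $f/m\in\cS(D)$. By Lemmas \ref{deriv} and \ref{harnack}, the derivatives of $u=f+md$ at the corners of the tiles have Lipschitz constant $O(m)$. With convexity along the sides, this gives the hypothesis of Lemma \ref{pieces} $(ii)$ for $L=O(m)$. So $O(m)$ pieces are not inner.

At each vertex $y$ of $u$ inside a tile, the subdifferential is a lattice polygon of area $\frac12Q_y(u,u)$. By Pick's formula, this area is the sum over lattice points of the angle of the polygon at the point, divided by $2\pi$. At the slope of an inner piece, the angles of the polygons attached to its corners add up to $2\pi$. As all the $Q_y(u,u)$ are non-negative, the number of inner pieces is at most $\frac12\sum_{y\in X}Q_y(u,u)=\frac12m^2D\cdot D$. We conclude by Lemma \ref{pieces} $(i)$.

\smallskip
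$(ii)$~By Proposition \ref{sign} we may assume $\cS(D)\neq\emptyset$. Fix a small $\epsilon>0$ and a point $x_0$ inside a $2$-cell. Take lattice coordinates centered at $x_0$ and a small Euclidean disc $\|y\|\leq r$. Proposition \ref{prescribe} gives $P_0\in\cS(D)$ with mass $D\cdot D-\epsilon$ at $x_0$ and positive mass at each point of $X_0$. The subdifferential $K$ of $(1-\epsilon)(P_0+d)$ at $x_0$ is a convex body of area $\frac12(1-\epsilon)^2(D\cdot D-\epsilon)$. Choose $\epsilon'>0$ such that the set $K'$ of points of $K$ at distance $\geq\epsilon'$ from $\partial K$ has area at least ${\rm area}(K)-\epsilon$. Fix $\delta$ with $0<4\delta<\epsilon'r$.

\emph{A section which can be raised everywhere.} For each $x\notin X_0$, choose $P_x\in\cS(D)$ with $P_x(x_0)=0$ and with positive mass at each point of $X_0\cup\{x\}$. Lemma \ref{raise} gives a box $B_x$ around $x$ and a subharmonic function $G_x$ such that $G_x-P_x-d$ is negative on $\partial B_x$, at most $\delta$ on $B_x$, and positive on an open neighborhood $O_x\subset B_x$ of $x$. Choose a sequence $x_1,x_2,\dots$ such that the $O_{x_\nu}$ cover $X\setminus X_0$, and put
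$$
\varphi=(1-\epsilon)P_0+\epsilon\sum_{\nu\geq1}2^{-\nu}P_{x_\nu}\in\cS(D).
$$
We claim that each $y\in X$ has a compact neighborhood $B$ carrying a function $G$ with
\begin{equation}\label{patch}
G(y)>(\varphi+d)(y),\qquad G<\varphi+d\ \text{ on }\partial B,\qquad G\leq\varphi+d+\delta\ \text{ on }B.
\end{equation}
Here $B$ is a box and $G$ is harmonic if $y\notin X_0$. If $y\in X_0$, then $B$ is a ball around $y$ and $G$ is a constant plus a function $g$ as in Lemma \ref{raise}.

For $y\in O_{x_\nu}$, apply Lemma \ref{box} to $\varphi+d+\epsilon2^{-\nu}(G_{x_\nu}-P_{x_\nu}-d)$, which is a convex combination of subharmonic functions on $B_{x_\nu}$. For $y\in X_0$, the interpolated derivatives of all the terms of $\varphi+d$ lie in $\cF$. Hence $q_y(\varphi)\geq(1-\epsilon)^2q_y(P_0)>0$, and Lemma \ref{raise} applies.

\emph{Integral slopes.} Finitely many of the open sets $\{G>\varphi+d\}$ cover $X$. For all large $m$ we can move the corresponding functions $G$ slightly so that their slopes lie in $\frac1m\Z$. For harmonic $G$ we round $\xi,\eta_1,\dots,\eta_{k-1}$ and keep $\sum\eta_j=0$. At a vertex we round the values of $g$ on the primitive ray generators, which preserves $Ag>0$ and $Q(g,g)>0$. The covering property and the boundary inequalities persist, the last inequality of \eqref{patch} holds with $2\delta$, and each $mG$ is a section of $\cO^+$. Let $f=m\max(G-d)$, the maximum at a point being over the chosen sets $B$ which contain it. No $G$ attains the maximum near the boundary of its own $B$. Therefore
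$$
f\in H^0_+(mD),\qquad \varphi\leq f/m\leq\varphi+2\delta.
$$

\emph{Counting parameters.} The subdifferential of $\varphi+d$ at $x_0$ contains a translate of $K$. Let $K''$ be the corresponding translate of $K'$. For $\theta\in K''\cap\frac1m\Z^2$ put
$$
\ell_\theta(y)=(\varphi+d)(x_0)+3\delta+\theta\cdot y-\tfrac\kappa2\|\theta\|^2.
$$
On the circle $\|y\|=r$ one has $\ell_\theta<\varphi+d-\delta$. If $\kappa>0$ is small, then at the point $y=\kappa\theta$ the function $\ell_\theta$ is strictly larger than all the other $\ell_{\theta'}$ and than $\varphi+d+2\delta$. For $(t_\theta)$ in a small cube, replace $f$ on the disc by $\max\big(f,\max_\theta m(\ell_\theta+t_\theta-d)\big)$. This embeds the cube continuously in $H^0_+(mD)$. Hence
$$
\liminf_{m\to\infty}m^{-2}\,\tdim H^0_+(mD)\geq{\rm area}(K').
$$
The right side tends to $\frac12D\cdot D$ as $\epsilon\to0$. With $(i)$, this proves the asymptotic formula.

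If $\psi\in\cS(-D)$, then $\varphi+\psi$ is constant for every $\varphi\in\cS(D)$. This would make $\cS(D)$ one dimensional. So $\cS(-D)$ is empty.

\smallskip
$(iii)$~This follows from $(i)$, $(ii)$ and \eqref{cdim}.\endproof

\subsection{Weil's inequality}

Theorem \ref{RR2} is strong enough to run Grothendieck's argument in characteristic one. For Cartwright's complexes the conclusion is his Hodge index theorem \cite{Ca1}.

\begin{cor}
The intersection form on the Cartier divisors of $X$ has at most one positive direction. In particular, on a product of two tropical curves with fibers $F_1,F_2$, every divisor satisfies $D\cdot D\leq2(D\cdot F_1)(D\cdot F_2)$.
\end{cor}
\proof A positive definite rational plane would contain three divisors with positive squares and pairwise negative products. By Theorem \ref{RR2}, some non-zero multiple of each has a section. The pairwise products of these multiples are then non-negative, since $Q_x\geq0$ on sections of $\cO^+$. But the product of the three numbers is negative, whatever the signs of the multiples. For the last statement, note that $D-(D\cdot F_2)F_1-(D\cdot F_1)F_2$ is orthogonal to $F_1+F_2$.\endproof

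\begin{rem}\label{example}{\rm
The formula fails for $\cO$. Let $\Gamma$ be a smooth tropical curve of genus $3$. The diagonal $\Delta_\Gamma\subset\Gamma\times\Gamma$ has self-intersection $-4$. The divisor $D=\Delta_\Gamma+F_1+F_2$ satisfies $D\cdot D=2$, $D\cdot\Delta_\Gamma=-2$ and $D\cdot F_1=2$. A convex section restricts to a convex section on any curve. So no non-zero multiple of $D$ has one, although $\cdim H^0_+(D)=1$.}
\end{rem}

\section{Ample divisors in any dimension}

In this section $X$ is any compact tropical variety of dimension $n$. A divisor $D$ is \emph{ample} if there is a function $\varphi$ on $X$ such that $\varphi+d$ is locally the restriction of a smooth function on $\R^N$ with positive definite Hessian.

\begin{thm}\label{RRn}
$(i)$~Every Cartier divisor satisfies $\tdim H^0(mD)\leq\frac{1}{n!}\max(D^n,0)\,m^n+O(m^{n-1})$.\newline
$(ii)$~If $D$ is ample, then $\tdim H^0(mD)=\frac{1}{n!}D^n\,m^n+O(m^{n-1})$ and $\cdim H^0(D)=D^n/n!$.
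\end{thm}

The proof is local. We fix a unimodular balanced fan $\Sigma\subset\R^N$ and identify each cone $\rho$ with its set of rays. We write $\square_\rho=[0,1]^\rho\subset\rho$ and $\square=\bigcup\square_\rho$, and we let $\square^\circ$ be the part where all coordinates are $<1$. The \emph{support} of a point is the smallest cone containing it.

\subsection{Bounds on the slopes}

Let $u$ be locally the restriction of a convex function on $\R^N$. We call $u$ \emph{$c$-bounded} if, at each $x\in\square$ with support $\tau$, the subgradients $\theta$ of such an extension satisfy $|\theta(e_i)|<c$ whenever $\tau\cup\{i\}$ is a cone.

\begin{lem}\label{slopes}
$(i)$~The rays of a balanced fan satisfy a relation $\sum a_ie_i=0$ with all $a_i>0$.\newline
$(ii)$~Convex functions satisfy \eqref{star}.\newline
$(iii)$~If $u$ is convex near $2\square$ and $|u|\leq M$ there, with $M>0$, then $u$ is $CM$-bounded for a constant $C$ depending only on $\Sigma$.
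\end{lem}
\proof $(i)$~Let $v$ be a rational point inside a maximal cone. Choose integral linear forms $\ell_1,\dots,\ell_{n-1}$ vanishing at $v$ and independent on that cone. The product of $\Sigma$ with the functions $\max(0,\ell_j)$ is a balanced one dimensional fan with non-negative weights, and its weight along $v$ is positive. So $-v$ lies in the convex cone generated by the $e_i$. This cone is closed, hence it is a linear space and contains $-\sum e_i$.\newline
$(ii)$~A subgradient satisfies $\theta\leq u'_x$. By $(i)$, upper bounds on the $\theta(e_i)$ give lower bounds. Also $u'_x(y)\leq\sum y_iu'_x(e_i)$.\newline
$(iii)$~One has $\theta(e_i)\leq u(x+e_i)-u(x)\leq2M$. For the lower bound we use induction on $|\tau|$. If $i\in\tau$, the point $x'=x-x_ie_i$ has smaller support, and convexity along $[x',x]$ gives $\theta(e_i)\geq\theta'(e_i)$ for a subgradient $\theta'$ at $x'$. For $i\notin\tau$, apply $(i)$ to the star of $\tau$ in $\R^N/{\rm span}(\tau)$.\endproof

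\subsection{Intersection numbers as integrals over slopes}

For a vector $y$ indexed by the rays, let $h_y$ be linear on the cones with $h_y(e_i)=y_i$, and put $\cV(y)=(h_y^n)_0/n!$. This is the usual volume polynomial. It is homogeneous of degree $n$, and it is unchanged when $(\ell(e_i))$ is added to $y$ for a linear form $\ell$. Writing $\partial_\rho=\prod_{i\in\rho}\partial_i$, one has $\partial_\rho\cV=0$ if $\rho$ is not a cone and $\partial_\rho\cV=1$ if $\rho$ is a maximal cone.

Fix an integer $c\geq1$. For $\theta\in\R^\rho$, let $W_\rho(\theta)$ be the value of $\partial_\rho\cV$ at the vector equal to $\theta$ on $\rho$ and to $-c$ elsewhere. Integrating from $-c$ in each variable outside a cone $\tau$ gives
\begin{equation}\label{anchor}
\partial_\tau\cV(y)=\sum_{\rho\supset\tau}\ \int_{\prod_{i\in\rho\setminus\tau}[-c,\,y_i]}W_\rho(y_\tau,\eta)\,d\eta.
\end{equation}

Let $u$ be continuous on $\square$ and convex on each $\square_\rho$. Let $M_\rho(\theta)$ be the set where $u(x)-\theta\cdot x$ is minimal on $\square_\rho$. Fix a rule which selects a point in the relative interior of each non-empty convex set, and let $x_\rho(\theta)$ be the point selected in $M_\rho(\theta)$. It is a subgradient of the Legendre transform of $u|_{\square_\rho}$, and it is the only minimizer for almost all $\theta$. For a continuous function $\chi$ with compact support in $\square^\circ$, define
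$$
I(u,\chi)=\sum_\rho\int_{[-c,c]^\rho}\chi(x_\rho(\theta))\,W_\rho(\theta)\,d\theta.
$$
The sum includes the zero cone. By dominated convergence, $I(u,\chi)$ is continuous under uniform convergence of $u$.

We regroup this sum by the support of the minimizer. Call $(\tau,\xi)$, with $\xi\in[-c,c]^\tau$, \emph{proper} if $x=x_\tau(\xi)$ lies in $\square^\circ$ and has support $\tau$. In that case put
$$
P_\rho=\{\eta\in[-c,c]^{\rho\setminus\tau}\mid x\in M_\rho(\xi,\eta)\},\qquad
w(x,\xi)=\sum_{\rho\supset\tau}\int_{P_\rho}W_\rho(\xi,\eta)\,d\eta.
$$
The sets $P_\rho$ are convex and depend only on $\xi$ and $u'_x$. If $\tau$ is maximal, then $w=1$.

Suppose that $x_\rho(\xi,\eta)\in\square^\circ$ has support $\tau$. As it is in the relative interior of $M_\rho(\xi,\eta)$, this set lies in the face $\square_\tau$ and equals $M_\tau(\xi)$. So $(\tau,\xi)$ is proper, with the same selected point, and $\eta\in P_\rho$. Conversely, let $(\tau,\xi)$ be proper and let $\eta$ be interior to $P_\rho$. Then $x$ remains a minimizer when the entries of $\eta$ are slightly increased. This forces $M_\rho(\xi,\eta)\subset\square_\tau$, hence $x_\rho(\xi,\eta)=x$. We have shown that
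\begin{equation}\label{fiber}
{\rm int}\,P_\rho\ \subset\ \{\eta\in[-c,c]^{\rho\setminus\tau}\mid x_\rho(\xi,\eta)=x\}\ \subset\ P_\rho,
\end{equation}
and Fubini's theorem gives
\begin{equation}\label{regroup}
I(u,\chi)=\sum_\tau\int_{(\tau,\xi)\ \rm proper}\chi(x_\tau(\xi))\,w(x_\tau(\xi),\xi)\,d\xi.
\end{equation}

We use one external result, which combines the continuity of Bedford--Taylor products (\cite[\S2]{La}, \cite[\S4]{BGJK}) with the tropical Poincar\'e--Lelong formula \cite[\S3]{GuK}.
\begin{quote}
{\rm(MA)}~\emph{Let $F$ be convex and piecewise affine on $\R^N$ with rational slopes, and let smooth convex functions $F_\epsilon$ tend to $F$ locally uniformly. Then the measures $\sum_\sigma\det\Hess(F_\epsilon|_\sigma)\,dx$, where $\sigma$ runs over the maximal cones and lattice coordinates are used, converge weakly to $\frac1{n!}\sum_x(F^n)_x\,\delta_x$.}
\end{quote}

\begin{lem}\label{integral}
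Let $u$ be $c$-bounded.\newline
$(i)$~If $u$ is locally the restriction of a smooth convex function, then $I(u,\chi)=\sum_\sigma\int_\sigma\chi\det\Hess u$.\newline
$(ii)$~If $u$ is convex and piecewise affine, then $I(u,\chi)=\frac1{n!}\sum_x\chi(x)(u^n)_x$.\newline
$(iii)$~In case $(ii)$ one has $w(x_\tau(\xi),\xi)\geq0$ for every proper $(\tau,\xi)$ with $\xi$ integral.
\end{lem}
\proof $(i)$~Let $\ell$ be the differential of the extension at $x$. Then $P_\rho=\prod_{i\in\rho\setminus\tau}[-c,\ell(e_i)]$. By \eqref{anchor}, $w=\partial_\tau\cV((\ell(e_i)))=\partial_\tau\cV(0)$, which vanishes unless $\tau$ is maximal. On the maximal cones, change variables by the gradient map in \eqref{regroup}.

$(ii)$~For almost all proper $(\tau,\xi)$ the minimizer is one of the finitely many vertices of $u$. By \eqref{regroup} it suffices to show that, for $x\in\square^\circ$ with support $\tau$,
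\begin{equation}\label{atom}
\int w(x,\xi)\,d\xi=(u^n)_x/n!,
\end{equation}
the integral being over the subgradients of $u|_\tau$ at $x$. Both sides depend only on $u'_x$. So we may replace $u$ by $F(x+v)=h(v)$, where $h$ is the derivative at $x$ of a convex extension. Take $\chi$ supported near $x$ with $\chi(x)=1$. As $F$ is affine along rays from $x$, a unique minimizer in the support of $\chi$ must be $x$. Thus $I(F,\chi)$ is the left side of \eqref{atom}. The gradients of the mollifications $F_\epsilon$ are subgradients of $F$ at $x$. They therefore obey the bound $c$ on the cones containing $\tau$, which are the only ones that contribute. Apply the proof of $(i)$ to $F_\epsilon$, let $\epsilon\to0$, and use (MA).

$(iii)$~Let $x=x_\tau(\xi)$ and let $h$ be as above. The function
$$
h_\xi(v)=\inf_{s\in{\rm span}(\tau)}\big(h(v+s)-\xi(s)\big)
$$
is the maximum of those subgradients of $h$ which restrict to $\xi$ on $\tau$. It defines the same sets $P_\rho$ as $h$. Choose a rational projection $\pi:\R^N\to{\rm span}(\tau)=\R^\tau$. For a small rational $\delta>0$, apply \eqref{atom} to the convex function $F(x+v)=h_\xi(v)+\delta\|\pi v\|_1$. Its subgradients along $\tau$ are the $\xi+\beta$ with $\|\beta\|_\infty\leq\delta$. Before being cut by the cube $[-c,c]^{\rho\setminus\tau}$, its sets $P_\rho$ at $\xi+\beta$ are those of $u$ at $\xi$, translated by $\beta\circ\pi$. So its weights $w(x,\xi+\beta)$ tend uniformly to that of $u$ at $(x,\xi)$ as $\delta\to0$. Their average is non-negative because $(F^n)_x\geq0$.\endproof

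\subsection{The number of linearity regions}

\begin{prop}\label{count}
Let $u$ be a $c$-bounded section of $\cO$, and let $\chi\geq0$ be Lipschitz with compact support in $\square^\circ$. Let $x_1,x_2,\dots$ be points of $\square^\circ$ inside maximal cones, near each of which $u$ is affine. Suppose that no two of them have the same cone and the same slope. Then
$$
\sum_j\chi(x_j)\leq\frac1{n!}\sum_x\chi(x)\,(u^n)_x+C\,c^{n-1},
$$
where $C$ depends only on $\Sigma$ and $\chi$.
\end{prop}
\proof The $x_j$ are interior to distinct sets $M_\sigma(\theta)$ with $\theta$ integral. We choose the selection rule so that it picks them. Let $S$ be defined like $I(u,\chi)$, with the integrals replaced by sums over integer points. On $[-c-1,c+1]^\rho$, the polynomial $W_\rho$ is $O(c^{n-|\rho|})$ and its gradient is $O(c^{n-|\rho|-1})$.

We first regroup $S$. The boundary of a convex subset of $[-c,c]^j$ meets $O(c^{j-1})$ unit cubes. So for $\rho\neq\tau$, the sum of $W_\rho(\xi,\cdot)$ over the integer points of the middle set in \eqref{fiber} differs from the integral over $P_\rho$ by $O(c^{n-|\tau|-1})$. There are $O(c^{|\tau|})$ integral values of $\xi$. Hence
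$$
S=\sum_{(\tau,\xi)\ \rm proper,\ integral}\chi(x_\tau(\xi))\,w(x_\tau(\xi),\xi)+O(c^{n-1})\ \geq\ \sum_j\chi(x_j)-O(c^{n-1}),
$$
by Lemma \ref{integral} $(iii)$.

In view of Lemma \ref{integral} $(ii)$, it remains to prove that $S=I(u,\chi)+O(c^{n-1})$. Let $k=|\rho|\geq1$. It is enough to show that the oscillations of $x_\rho$ on the unit cubes centered at the integer points of $[-c,c]^\rho$ have sum $O(c^{k-1})$. Let $u^*$ be the Legendre transform of $u|_{\square_\rho}$, let $(\varepsilon_i)$ be the standard basis, and put $a=k+1$ and
$$
\delta_i(\theta)=u^*(\theta+a\varepsilon_i)+u^*(\theta-a\varepsilon_i)-2u^*(\theta)\geq0.
$$
After subtracting its supporting plane of slope $x_\rho(\theta)$ at $\theta$, the function $u^*$ lies between $0$ and $\sum_i\delta_i(\theta)$ on the $\ell^1$-ball of radius $a$ around $\theta$. Consequently, on the unit cube centered at $\theta$, each coordinate of $x_\rho-x_\rho(\theta)$ is bounded by $\sum_i\delta_i(\theta)$. The slopes of $u^*$ lie in $[0,1]$, so the sum of $\delta_i$ along a lattice line in the direction $\varepsilon_i$ telescopes to at most $a^2$. There are $O(c^{k-1})$ such lines.\endproof

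\subsection{Proof of Theorem \ref{RRn}}

\proof Replacing $u$ by $u(a\,\cdot)/a$ preserves slopes and intersection numbers. After such rescalings we can cover $X$ by finitely many sets $\square^\circ$, with each $2\square$ inside a chart and inside some $U_i$. Fix a subordinate Lipschitz partition of unity.

$(i)$~Let $f\in H^0(mD)$ be finite. By Lemmas \ref{slopes} $(ii)$ and \ref{harnack}, its oscillation is $O(m)$. By Lemma \ref{slopes} $(iii)$, the function $f+md$ is $c$-bounded in every chart, with $c=O(m)$. So $O(m^{n-1})$ of its pieces are not inner, by Lemma \ref{pieces} $(ii)$.

Choose a generic point in the linearity region of each inner piece. Two of these points cannot have the same cone and the same slope in a chart. Otherwise $f+md$ would be affine on a convex open set containing both, and the region of an inner piece cannot be extended in this way. Summing Proposition \ref{count} over the partition of unity shows that there are at most $m^nD^n/n!+O(m^{n-1})$ inner pieces. Now apply Lemma \ref{pieces} $(i)$.

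$(ii)$~Choose finitely many charts, each with three concentric closed balls $B'\subset B''\subset B$ in $\R^N$ of increasing radii, such that the $B'$ cover $X$ and $\varphi+d$ extends to a smooth function $\Phi$ with positive definite Hessian on $B$. Let $g$ be the maximum of the affine functions with integral slope which are tangent to $m\Phi$ at a point of $B''$. For large $m$, each point of $B'$ is within $O(1/m)$ of such a point of tangency. Hence $g\leq m\Phi$ on $B$, $g\geq m\Phi-C/m$ on $B'$, and $g\leq m\Phi-m/C$ near $\partial B$. The maximum $f_m$ of the functions $g-md$ is therefore a global section, and
\begin{equation}\label{approx}
f_m\in H^0(mD),\qquad m\varphi-C/m\leq f_m\leq m\varphi.
\end{equation}
The functions $f_m/m+d$ converge uniformly to $\varphi+d$, and they are $c$-bounded for a fixed $c$. Lemma \ref{integral} and the continuity of $I$ give
\begin{equation}\label{cw}
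\frac{D^n}{n!}=\sum_\sigma\int_\sigma\det\Hess(\varphi+d),
\end{equation}
where $\sigma$ now runs over the tiles.

Consider the points $b$ of a tile $\sigma$, at distance at least $C_1/m$ from $\partial\sigma$, where $m(\varphi+d)|_\sigma$ has integral gradient. The gradient map is a diffeomorphism of $\sigma$ onto its image. By \eqref{cw}, the total number of such points is $m^nD^n/n!+O(m^{n-1})$. Let $\ell_b$ be the tangent plane at $b$. If $C_1$ is large enough, independently of $m$, then \eqref{approx} gives $\ell_b+1/m<f_m+md$ near $\partial\sigma$. So for small $t_b\geq0$, the function equal on each tile to
$$
\max\Big(f_m,\ \max_{b\in\sigma}\,(\ell_b+t_b-md)\Big)
$$
lies in $H^0(mD)$. Its value at $b$ is $m\varphi(b)+t_b$. Thus $H^0(mD)$ contains a cube of dimension $m^nD^n/n!+O(m^{n-1})$. Together with $(i)$, this proves the theorem.\endproof

\begin{thebibliography}{99}

\bibitem{AHK} K. Adiprasito, J. Huh, E. Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. 188 (2018).

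\bibitem{AR} L. Allermann, J. Rau, \emph{First steps in tropical intersection theory}, Math. Z. 264 (2010).

\bibitem{APW} O. Amini, M. Piquerez, L. Wu, \emph{On solutions to tropical Monge--Amp\`ere equations}, arXiv:2610.25602.

\bibitem{BN} M. Baker, S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. 215 (2007).

\bibitem{Ba} T. Bauer, \emph{A simple proof for the existence of Zariski decompositions on surfaces}, J. Algebraic Geom. 18 (2009).

\bibitem{BKV} A. M. Botero, A. K\"uronya, E. Vital, \emph{Asymptotic behavior of tropical rank functions}, arXiv:2604.11166.

\bibitem{BMP} A. M. Botero, E. Mazzon, L. Pille-Schneider, \emph{Monge--Amp\`ere measures on balanced polyhedral spaces}, arXiv:2603.08664.

\bibitem{Bu} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999).

\bibitem{BGJK} J. I. Burgos Gil, W. Gubler, P. Jell, K. K\"unnemann, \emph{Pluripotential theory for tropical toric varieties and non-archimedean Monge--Amp\`ere equations}, arXiv:2102.07392.

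\bibitem{Ca1} D. Cartwright, \emph{Combinatorial tropical surfaces}, arXiv:1506.02023.

\bibitem{Ca2} D. Cartwright, \emph{A specialization inequality for tropical complexes}, Compos. Math. 157 (2021).

\bibitem{Co} A. Connes, \emph{An essay on the Riemann hypothesis}, in: Open Problems in Mathematics, Springer, 2016.

\bibitem{CC} A. Connes, C. Consani, \emph{Geometry of the scaling site}, Selecta Math. 23 (2017), 1803--1850.

\bibitem{CC2} A. Connes, C. Consani, \emph{The Riemann--Roch strategy: complex lift of the scaling site}, in: Advances in Noncommutative Geometry, Springer, 2019.

\bibitem{De} J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. 37 (1993).

\bibitem{GK} A. Gathmann, M. Kerber, \emph{A Riemann--Roch theorem in tropical geometry}, Math. Z. 259 (2008).

\bibitem{Gri} D. Grigoriev, \emph{Degree of 1-dimensional tropical prevariety}, arXiv:2404.06440.

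\bibitem{Gr} A. Grothendieck, \emph{Sur une note de Mattuck--Tate}, J. Reine Angew. Math. 200 (1958).

\bibitem{GuK} W. Gubler, K. K\"unnemann, \emph{A tropical approach to nonarchimedean Arakelov geometry}, Algebra Number Theory 11 (2017).

\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{KR} S. Karwa, J. Rabinoff, \emph{$K$-tropical curves, Riemann--Roch and Serre duality}, arXiv:2610.41737.

\bibitem{La} A. Lagerberg, \emph{Super currents and tropical geometry}, Math. Z. 270 (2012).

\bibitem{Lam} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999).

\bibitem{MZ} G. Mikhalkin, I. Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Contemp. Math. 465 (2008).

\bibitem{Su} K. Sumi, \emph{Tropical theta functions and Riemann--Roch inequality for tropical Abelian surfaces}, Math. Z. 297 (2021).

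\end{thebibliography}

\end{document}
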